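# The Combinatorial Diameter of Random Polytopes: The Exponent of the Dimension Is 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subseteq\mathbb R^n$ be cut out by about $m$ independent uniformly random half-spaces tangent to the unit sphere. Bonnet, Dadush, Grupel, Huiberts and Livshyts proved that, for large $m$, the combinatorial diameter of $P$ lies between constant multiples of $n\,m^{1/(n-1)}$ and $n^2m^{1/(n-1)}$. They asked how to close this gap. We improve both bounds and show that, for $m\ge 2^{3n^2}$, with high probability
$$\operatorname{diam}(P)=n^{3/2+o(1)}\,m^{1/(n-1)}.$$
Shortest paths therefore beat Borgwardt's shadow bound by a factor $n^{1/2-o(1)}$.

For the upper bound we refine a coarse sequence of faces over many scales. At each scale we release a few tight constraints, chosen to cancel the error left by the previous scale. For the lower bound we show that, in most of the polytope, two points sharing half of their constraints must be very close.

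## 1 Introduction

How many pivots would the best possible simplex method need? The combinatorial diameter is the basic obstruction. For an $n$-dimensional polytope with $m$ facets it is at most $2^{n-3}m$ by Larman [12], and at most $m^{1+\log_2n}$ by Kalai and Kleitman [11]. Santos [17] refuted Hirsch's conjectured bound $m-n$, and a disproof of the polynomial version has recently been reported (see the introduction of [7]). For typical polytopes one hopes for much smaller bounds, and for the exact order of growth.

### 1.1 Diameter of Random Polytopes

Let $A$ be a homogeneous Poisson process on $\mathbb S^{n-1}$ with $m$ points on average, and let
$$P(A)=\{x\in\mathbb R^n:\langle a,x\rangle\le1\text{ for all }a\in A\}.$$
Bonnet, Dadush, Grupel, Huiberts and Livshyts [3] proved that for $m\ge2^{\Omega(n)}$, with probability at least $1-m^{-n}$,
$$\Omega\big(n\,m^{\frac1{n-1}}\big)\le\operatorname{diam}(P(A))\le O\big(n^2m^{\frac1{n-1}}+n^84^n\big).$$
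(This is the journal version. The preprint has $n^5$ in place of $n^8$.) One of their two open problems is to close the factor $n$ gap for large $m$. We close it up to a factor $n^{o(1)}$.

**Theorem 1.** *There is an absolute constant $C$ such that, for $n\ge C$ and $m\ge C^n$, with probability at least $1-1/m$,*
$$\frac{n^{3/2}}{C\sqrt{\log n}}\;m^{\frac1{n-1}}\;\le\;\operatorname{diam}(P(A))\;\le\;n^{\frac32+\frac C{\sqrt{\log\log n}}}\;m^{\frac1{n-1}}+n^C4^n .$$
*In particular, $\operatorname{diam}(P(A))=n^{3/2+o(1)}m^{1/(n-1)}$ for all $m\ge2^{3n^2}$, where $o(1)$ depends only on $n$.*

For bounded $n$, the order of the diameter is already known from [3]. Two things remain open. We do not remove the factor $n^{o(1)}$. We also inherit the additive term $n^C4^n$ from [3], so the case of polynomially many constraints, their other open problem, is not settled here.

### 1.2 Prior work

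Borgwardt [4] showed that a fixed planar projection of $P(A)$ has $O(n^2m^{1/(n-1)})$ vertices in expectation, and that this *shadow bound* is sharp for large $m$. The upper bound of [3] is obtained by joining shadow paths, so improving it requires different paths. The first lower bound for all pivot rules in this model is due to Borgwardt and Huhn [5].

In the smoothed model, Narayanan, Shah and Srivastava [15] bound the diameter of a large set of vertices, and Bach and Huiberts [2] prove a diameter lower bound for a suitable instance. Neither paper narrows the gap above.

We use three ideas from [3]: joining paths over a net of objectives, applying the abstract diameter bounds of [9] inside a half-space, and discretizing a path by last exit times.

### 1.3 Proof Overview

The normals tight at a typical vertex lie at distance $r_0\asymp m^{-1/(n-1)}$ from it. Turning the objective by $r_0/\sqrt n$ replaces a constant fraction of them, and the shadow path spends about $n^{3/2}$ pivots on this. We show that the true cost is $n^{1+o(1)}$.

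#### 1.3.1 The Upper Bound

We describe a face by its *support*, the set of constraints that are slack on it. Slack vectors are the nonnegative vectors in the kernel of a matrix $G$, a Gale transform of $A$. The *deficiency* of a support is the number of columns it lacks to be a basis of $G$.

**Refining supports.** Two nearby optimal vertices agree on their large slacks. They can therefore be linked by a short sequence of supports of deficiency $n^{1-o(1)}$. We repeatedly refine this sequence by adding columns. One refinement divides the deficiency by a slowly growing number $\Lambda$ and multiplies the length by about $5\Lambda$. At the end we have fewer than $n$ supports, and consecutive ones differ in polylogarithmically many columns.

**Keeping supports feasible.** Each support carries a positive vector $\nu$ with a small residual $G\nu$. Many tight constraints are available to be released, and their columns have an independent Gaussian component. As in matching pursuit [13], we release those that point most strongly against the residual. These *controls* make the residual small relative to the weights of the older columns. A coupling shows that, after a multiple of the residual is added back, the selected columns have their original joint law. So the selection costs nothing in the later estimates.

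**From faces to edges.** On a suitable half-space of each final face, only polylogarithmically many constraints can be tight. The Kalai–Kleitman bound then gives an edge path. A percolation argument joins these local paths into long ones.

#### 1.3.2 The Lower Bound

Suppose two boundary points share $n/2$ tight constraints. These normals then lie in a cap around the midpoint, and the cap shrinks as the points move apart. In most regions this forces the points to be within $O(r_0\sqrt{\log n/n})$ of each other. Moving farther takes about $n/2$ pivots.

### 1.4 Organization

Section 2 collects known results and Gaussian estimates. Section 3 proves the upper bound and Section 4 the lower bound.

## 2 Preliminaries

Throughout, $n$ exceeds an absolute constant and $H=\log n$. The letters $c,C$ denote positive absolute constants that may change from line to line. An event is *negligible* if its probability is $n^{-\omega(1)}$, uniformly in $m$. Its complement then holds *with overwhelming probability* (w.o.p.). We take union bounds over $n^{O(1)}$ such events without comment. Almost surely $P(A)$ is simple.

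We write $|\cdot|$ for the Euclidean norm, $P_W$ for an orthogonal projection and $M^+$ for a pseudo-inverse. For vectors $(\xi_j)_{j\in S}$ in a Euclidean space $\mathcal G$, put
$$\operatorname{def}(S)=\dim\mathcal G-|S|,\qquad d_j(S)=\operatorname{dist}\big(\xi_j,\operatorname{span}(\xi_k:k\in S\setminus j)\big).$$
If the vectors are independent, their dual basis $(\xi_j^*)$ satisfies $|\xi^*_j|=1/d_j(S)$.

### 2.1 Cap Volumes and Known Diameter Bounds

Let $\sigma$ be the uniform probability measure on $\mathbb S^{n-1}$, and let $C(x,\rho)$ be the cap of Euclidean radius $\rho$ around $x$. The derivative of $\sigma(C(x,\rho))$ is proportional to $\rho^{n-2}(1-\rho^2/4)^{(n-3)/2}$. Hence, for $0<t\le1$,
$$t^{n-1}\le\frac{\sigma(C(x,t\rho))}{\sigma(C(x,\rho))}\quad(\rho\le2),\qquad\frac{\sigma(C(x,t\rho))}{\sigma(C(x,\rho))}\le t^{(n-1)/2}\quad(\rho\le1).\tag1$$

Let $M(r)=m\,\sigma\{a:\langle a,\theta\rangle>\sqrt{1-r^2}\}$ for a unit vector $\theta$. It is proportional to $r^{n-1}(1+O(r^2))$. Define $r_0$ by $M(r_0)=n$, so that $r_0\asymp m^{-1/(n-1)}$.

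The density lemma and the local path lemma of [3, Sections 2 and 3] give the following for $m\ge C^n$. With probability at least $1-2m^{-2n}$,
$$\text{vertices maximizing unit objectives at distance}\le r_0\text{ are at graph distance}\le n^C4^n\log m.\tag2$$

**Lemma 2.** *Let $\Pi$ be a simple polytope of dimension at most $k$. Suppose its vertices in some closed half-space are incident to at most $k$ facets in total. Then any two of these vertices are joined in $\Pi$ by a path of length at most $k^{1+\log_2k}$.*

*Proof.* Two such vertices are joined inside their smallest common face without leaving the half-space: from each, walk monotonically to a maximizer of the functional defining the half-space. So their sets of facets form a graph on $d$-subsets of a $k$-set, in which any $X,Y$ are joined through sets containing $X\cap Y$. By [9], such a graph has diameter at most $k^{1+\log_2d}$. ∎

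### 2.2 Gaussian Estimates

We use Gaussian concentration, net arguments and the standard bounds on extreme singular values freely [19]. Below, $\gamma$ is a standard Gaussian vector.

Gordon's theorem [10] states the following. Let $Y$ be a standard Gaussian $k\times d$ matrix and let $\mathcal T\subseteq\rho\,\mathbb S^{k-1}$. With probability at least $1-e^{-t^2/2}$,
$$\inf_{\mu\in\mathcal T}|Y^{\mathsf T}\mu|\ge\rho(\sqrt{d-1}-t)-\mathbb E\sup_{\mu\in\mathcal T}\langle\gamma,\mu\rangle.\tag3$$

Call a random vector $z$ *$\varsigma$-dominated* if $\mathbb Ef(z)\le\mathbb Ef(\varsigma\gamma)$ for all convex $f$. Apply this to $e^{\lambda f}$, where $f$ is convex and 1-Lipschitz. It gives $f(z)\le\mathbb Ef(\varsigma\gamma)+\varsigma t$ with probability at least $1-e^{-t^2/2}$. By Jensen's inequality, a uniform point on a sphere of radius $\rho$ in $\mathbb R^k$ is $2\rho/\sqrt k$-dominated.

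The next lemma uses an argument familiar from partial coloring; compare [16].

**Lemma 3 (Absorption).** *Let $(\xi_j)_{j\in S}$ be vectors in $\mathcal G$ with weights $\omega_j>0$, and let $\mathcal Z=\{\sum\psi_j\xi_j:|\psi_j|\le\omega_j\}$. Let $z$ be $\varsigma$-dominated and put $t_j=\omega_jd_j(S)/\varsigma$. Suppose $N\ge1$ bounds both $\operatorname{def}(S)$ and $\sum_je^{-t_j^2/2}$. Then $\operatorname{dist}(z,\mathcal Z)\le\varsigma(C\sqrt N+t)$ with probability at least $1-e^{-t^2/2}$.*

*Proof.* The $\xi_j$ with $t_j\ge1$ are independent, and their span has codimension at most $3N$. Write $\varsigma\gamma=\gamma^\perp+\sum\psi_j\xi_j$, where the sum is over these $j$ and $\gamma^\perp$ is orthogonal to their span. Each $\psi_j$ is Gaussian with standard deviation at most $\varsigma/d_j(S)$.

By Šidák's inequality [18], all $|\psi_j|\le\omega_j$ with probability at least $\prod(1-e^{-t_j^2/2})\ge e^{-2N}$. Independently, $|\gamma^\perp|\le3\varsigma\sqrt N$ with probability at least $1/2$. Gaussian concentration now forces $\mathbb E\operatorname{dist}(\varsigma\gamma,\mathcal Z)\le C\varsigma\sqrt N$. Finally, the distance to $\mathcal Z$ is convex and 1-Lipschitz. ∎

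**Lemma 4** (compare [6])**.** *Let $Y$ be a fixed $d\times k$ matrix plus a standard Gaussian one, and let $\Delta=d-k+1\ge1$. Then $\sigma_{\min}(Y)\ge c\Delta/\sqrt d$ with probability at least $1-e^{-\Delta}$.*

*Proof.* For a fixed unit $x$, the number $1/|(Y^+)^{\mathsf T}x|$ is the distance from $Yx$ to $Y(x^\perp)$. It is below $\varepsilon\sqrt\Delta$ with probability at most $(C\varepsilon)^\Delta$. A uniformly random unit $x$ has inner product at least $c\sqrt{\Delta/d}$ with the last right singular vector with probability at least $e^{-C\Delta}$. Hence $\Pr[\sigma_{\min}\le c\varepsilon\Delta/\sqrt d]\le(C\varepsilon)^\Delta$. Take $\varepsilon$ to be a small constant. ∎

## 3 Short paths and upper bounding the diameter

**Theorem 5 (Diameter Upper Bound).** *For $m\ge C^n$, the upper bound of Theorem 1 holds with probability at least $1-m^{-n}$.*

We fix the parameters
$$\Gamma=H^{1/10},\quad\Lambda=\big\lceil e^{\sqrt{\log H}}\big\rceil,\quad R=\big\lceil e^{\sqrt H}\big\rceil,\quad i_0=\Big\lceil\frac{16H}{\log\Gamma}\Big\rceil,\quad Q=\Lambda^{i_0},$$
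$$p=\lfloor n/H^{20}\rfloor,\quad D^*=\big\lfloor n^{1-C_0/\sqrt{\log H}}\big\rfloor,\quad\delta=(D^*/n)^{21},\quad\phi_0=\delta r_0/\sqrt n .$$
The absolute constant $C_0$ is chosen in Lemma 15. Every fixed power of $\Lambda$ is at most $\Gamma$ for large $n$. The *cap* of a vertex $x$ is $\{a\in\mathbb S^{n-1}:\langle a,x\rangle\ge1\}$.

**Proposition 6.** *Let $m\ge2^{n(n-1)}$, and let $w,w'$ be fixed unit vectors at angle $\phi\le\phi_0$. W.o.p. their maximizers are joined by a path of length at most $n$, all of whose vertices have their caps inside $C(w,10r_0)$.*

*Proof of Theorem 5.* For $m<2^{n(n-1)}$ the bound follows from [3], so assume $m\ge 2^{n(n-1)}$.

Fix a great-circle arc of length at most $1$, lying on the equator of a great 2-sphere. Put a longitude–latitude grid of step $\phi_0$ on the $1/2$-neighborhood of the arc in this 2-sphere. Call a grid edge $ww'$ *good* if the conclusion of Proposition 6 holds for it. This depends only on $A\cap C(w,10r_0)$.

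Group the grid into blocks of $n^2\times n^2$ cells, and call a block *bad* if some edge in it is not good. This has probability at most $\varepsilon=n^{-\omega(1)}$. Blocks have side at least $nr_0$, so pairwise non-touching blocks are independent. Thus any $t$ given blocks are all bad with probability at most $\varepsilon^{t/9}$.

We now use a standard detour argument (compare [1]). The arc is covered by a row of at most $k=\lceil1/(n^2\phi_0)\rceil+1$ blocks, and $k/(n\log m)\to\infty$. Consider clusters of bad blocks connected through sides or corners. At most $C^t$ connected sets of $t$ blocks contain a given block. So, except with probability $Ce^{-k}+Ck^2m^{-20n}$, the following both hold:

- every cluster has fewer than $20n\log m$ blocks;
- the clusters meeting the row have fewer than $k$ blocks in total.

Follow the row, passing each cluster along its outer boundary. This gives a path of at most $C/\phi_0$ good grid edges whose ends are within $Cn^3r_0\log m$ of the ends of the arc. Together with (2), the maximizers of the two ends of the arc are at graph distance at most $Cn/\phi_0+n^C4^n\log^2m$.

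Take an $r_0$-net of at most $m^3$ points, and join each net point to a fixed unit vector by at most four such arcs. Take a union bound, and use (2) to reach the net from any vertex. It remains to note that $n/\phi_0\le Cn^{3/2}\delta^{-1}m^{1/(n-1)}$ and that $n^C4^n\log^2m\le n^{C+6}4^n+m^{1/(n-1)}$. ∎

The rest of this section proves Proposition 6. We assume $m\ge2^{n(n-1)}$, so $r_0\le C2^{-n}$. We call constraints *rows*.

### 3.1 The polytope seen from an optimal vertex

By rotation invariance, we may take $(w,w')$ to be a uniformly random pair at angle $\phi$. Let $v,v'$ be their maximizers. We call this the *true model*. It is symmetric in $v$ and $v'$.

The *reference model* is defined as follows. Fix a unit vector $\theta$ and a number $r$ with $M(r)\in[n/2,2n]$, and put $h=\sqrt{1-r^2}$. The following ingredients are independent.

- The set $A$ consists of $n$ independent uniform points $(a_i)_{i\in B}$ of $\{a\in\mathbb S^{n-1}:\langle a,\theta\rangle=h\}$, together with the Poisson process restricted to $\{\langle a,\theta\rangle<h\}$.
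- The multipliers $(\lambda_i)_{i\in B}$ are independent exponentials with mean $n$. We put $w=\sum\lambda_ia_i/\sum\lambda_i$.
- The vector $w'-w$ is uniform on the sphere of radius $\phi$ in $\theta^\perp$.

Here $v=\theta/h$ maximizes $w$, and $v'$ denotes the maximizer of $w'$.

**Lemma 7.** *Suppose a rotation invariant event about $(A,v,v')$ is negligible in the reference model, uniformly in $r$. Then it is negligible in the true model.*

*Proof.* In the true model, write $v=\theta/h$ and write its tight rows as $a_i=h\theta+rl_i$, with $l_i$ unit vectors in $\theta^\perp$. Rescale $w$ so that $w=\sum\lambda_ia_i$ with $\lambda$ in the standard simplex. W.o.p. every cap of radius $1/(2n)$ meets $A$, so $r\le1/n$.

Let $V$ be the volume of $\operatorname{conv}(l_i)$. Miles' formula [14] says that $\prod d\sigma(a_i)$ is proportional to $Vr^{n^2-2n-1}\,dh\,d\theta\prod dl_i$. The solid angle element of $w$ is proportional to $hr^{n-1}V|w|^{-n}d\lambda$. By the Mecke formula, $(r,l,\lambda)$ therefore has density proportional to
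$$e^{-M(r)}\,r^{n(n-1)-1}\,V^2\,|w|^{-n},$$
and the rest of $A$ is Poisson outside the cap of $v$. For $r\le1/n$ we have $1\le|w|^{-n}\le2$. So the density of $M(r)$ is at most a constant times that of a Gamma$(n)$ variable, and $M(r)\in[n/2,2n]$ w.o.p. Given $r$, the density of $(l,\lambda)$ relative to the reference model is at most $CV^2/\mathbb EV^2$.

Up to a constant, $V$ is the absolute determinant of the isotropic vectors $(1,\sqrt{n-1}\,l_i)$. The squared distance of such a vector from a subspace of codimension $k$ has mean $k$. By the Poincaré inequality on the sphere, its variance is at most $Ck$. So $\mathbb EV^4/(\mathbb EV^2)^2\le\prod_{k\le n}(1+C/k)\le n^C$. By Cauchy–Schwarz, this change of density preserves negligible events.

Finally, rescale $w'$ into the hyperplane $\langle\cdot,\theta\rangle=h$. Central projection distorts lengths here by a factor $1+O(r_0^2)$. So the direction of $w'-w$ has density at most $2$ relative to the uniform one, and its length is $\phi(1+O(r_0^2))$. Resetting the length to $\phi$ moves $w'$ along its great circle by $O(\phi r_0^2)$. By the shadow bound [4] and rotation invariance, an arc of that length contains $O(n^2r_0^2)$ pivots in expectation. So $v'$ changes with negligible probability. ∎

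From now on we work in the reference model. Define the slacks
$$s_j(x)=n^2r_0^{-2}(1-\langle a_j,x\rangle),\qquad s^0=s(v).$$
Write $x=(1-\beta r_0^2/n^2)v+r_0^2y/(n^{3/2}r)$ with $y\in\theta^\perp$. Then
$$s(x)=s^0+\beta\rho-Ly,\qquad\rho_j=\langle a_j,v\rangle,\qquad L_j=\sqrt n\,P_{\theta^\perp}a_j/r.\tag4$$
We have $\rho=\mathbf 1$ on $B$, $|\rho_j|\le2$ and $|L_j|^2\le3n(1+s^0_j/n^2)$. Given $s^0$, the rows $L_j$ have independent uniform directions.

Let $\mathcal A=\{ts^0+\beta\rho-Ly\}$ be the linear span of all slack vectors, and let $\mathcal A_U$ be its restriction to a set $U$ of rows. Let $\mathcal N=\{j:s_j^0<n\}$. Rows outside $\mathcal N$ are *far*.

The positive slacks form a Poisson process. Its intensity at $t\le2n$ is $(1+o(1))e^{t/n}M(r)/n$. Using (1) for larger $t$, we get w.o.p.
$$\#\{j:\tfrac t2\le s_j^0<t\}\ge\tfrac t5,\quad\#\{j:0<s_j^0<t\}\le7t\qquad(H^2\le t\le2n),\tag5$$
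and $\#\{j:s^0_j<t\}\le Cne^{2t/n}$ for all $t$.

Rows with $s_j^0<2n$ have $|L_j|^2=n+O(1)$. Choose scalars $\chi_j$ so that the vectors $\tilde L_j=\chi_jL_j$ are independent standard Gaussians. W.o.p. $|\chi_j-1|\le H/\sqrt n$. In particular, these rows form a matrix of norm at most $C\sqrt n$. Also, any fixed set of at most $n/2$ of them has least singular value at least $c\sqrt n$.

**Lemma 8 (Small faces).**

*(a) W.o.p. the following holds for all $1\le q\le2p$. Suppose $s=ts^0+\beta\rho-Ly$ is nonzero and nonnegative on $\mathcal N$, and has at most $q$ nonzero entries in $B$. Then $t>0$, $|y|\le tqH^2$ and $|\beta|\le C|y|$.*

*(b) Let $1\le q\le H^{11}$. Take at most $n^q$ subspaces $W$ of dimension at most $q$, chosen independently of the directions of some set of rows. W.o.p. $|P_WL_j|\le qH(1+s^0_j/n)$ for all these $W$ and all these rows.*

*Proof.* (a) Let $Y\subseteq B$ have size $q$ and contain the nonzero entries. Then $L_{B\setminus Y}y=\beta\mathbf 1$. This gives $|\beta|\le C_1|y|$ and confines $y$ to a $q$-dimensional subspace determined by $L_B$ and $Y$.

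For a fixed unit $y$, each row outside $B$ satisfies $\langle L_j,y\rangle\ge C_1+2$ with probability at least $c$. By (5), at least $qH^2/5$ of these rows have $s_j^0<qH^2$. Take a union bound over the at most $n^q$ sets $Y$ and over $1/(2\sqrt n)$-nets. It shows that for every $y$ in these subspaces, some such row has $\langle L_j,y\rangle\ge(C_1+1)|y|$. Then $0\le s_j\le ts_j^0-|y|$, which gives the claim. (If $y=0$, then $s=ts^0$.)

(b) For one pair $(W,j)$, the failure probability is at most $\exp(-cq^2H^2(1+s_j^0/n))$. Sum this using the count stated after (5). ∎

**Definition 9.** Let $x$ be a vertex, $s=s(x)$ and $U_D=\{j:s_j<D\}$. We call $x$ *typical* if $s$ satisfies (5) and the following hold for all integers $H^3\le D\le n/4$.

- **(T1)** If $D\le s_j<2n$, then $\operatorname{dist}(\mathbf e_j,\mathcal A_{U_D\cup j})\ge c\sqrt{D/n}\,\min(1,D^{3/2}/s_j)$.
- **(T2)** Let $\varphi$ be supported on $\{0<s_j<2D\}$ with $\|\varphi\|_\infty\le1$. Then some $\psi$ supported on $U_{2n}\setminus U_{2D}$ satisfies $|\psi_j|\le s_j/(4D)$ and $\operatorname{dist}(\varphi-\psi,\mathcal A_{U_{2n}})\le CD/\sqrt n$.
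- **(T3)** Every face through $x$ of dimension at most $H^{11}$ has at most $H^{27}$ facets, and the caps of its vertices lie in $C(x/|x|,2r_0)$.

**Lemma 10.** *W.o.p. $v$ is typical.*

*Proof.* (T1) Work in $\mathbb R^{U_D\cup j}$. The orthogonal complement of the column space of $\tilde L$ is a uniformly random subspace of dimension at least $D/5$. So w.o.p. every $z\in\operatorname{span}(\mathbf e_j,s^0,\rho)$ is at distance at least $c\sqrt{D/n}\,|z|$ from that column space. Since $|\chi_k-1|\le H/\sqrt n=o(\sqrt{D/n})$, the same holds with $L$ in place of $\tilde L$.

It remains to bound $|z|$ from below for $z=\mathbf e_j-ts^0-\beta\rho$. The rows of $B$ give $|\beta|\le|z|/\sqrt n$. The rows with slack in $[D/2,D)$ then give $|t|\le C|z|D^{-3/2}$. Row $j$ now gives $1\le C|z|(1+s_j^0D^{-3/2})$.

(T2) Realize the column space of $\tilde L_{U_{2n}}$ as the kernel of a standard Gaussian matrix $G_0$. This matrix has $n-1$ more columns than rows, and $O(n)$ of each, so its least singular value is at least $c\sqrt n$. Its columns in $O=U_{2n}\setminus U_{2D}$ have $\operatorname{def}(O)\asymp D$ and $d_j(O)\ge c\sqrt D$.

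Let $Y=\{0<s_j^0<2D\}$. For each $\varphi'\in\{\pm2\}^Y$, the vector $G_0\varphi'$ is Gaussian with coordinate variance $O(D)$, and it is independent of the columns in $O$. Apply Lemma 3 with weights $s_j^0/(8D)$. By (5) we may take $N=CD$, and we take $t=C\sqrt D$. A union bound and convexity then give a residual at most $CD$ for all $\varphi'\in[-2,2]^Y$. Take $\varphi'_j=\chi_j\varphi_j$ and undo the scaling.

(T3) Apply both parts of Lemma 8 to all faces through $v$ of dimension $q=\lfloor H^{11}\rfloor$. Their points have $|y|,|\beta|\le CH^{13}$, so no row with $s_j^0\ge H^{26}$ is tight on them. The statement about caps holds for any vertex with $|y|,|\beta|\le n$. ∎

### 3.2 The columns of tight constraints

Let $I$ be the set of the $\lfloor n/2\rfloor$ rows of $B$ with the largest $\lambda_i$, and let $J=\mathcal N\setminus I$. The *pool* $I_0$ consists of the first $p$ rows of $I$. For $T\subseteq I$, put
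$$W_T=\operatorname{span}(L_i:i\in T),\qquad\bar y_T=L_T^+\mathbf 1,\qquad W_T^\circ=W_T\cap\bar y_T^\perp .$$
We have $|\bar y_T|\asymp1$ whenever $|T|\ge n/3$. Also $P_{W_T}\bar y_I=\bar y_T$, so $W_T^\circ\subseteq W_I^\circ$.

Let $\mathcal F$ be generated by $\lambda$, $w'-w$, $s^0$, $L_I$, and the components orthogonal to $W_I^\circ$ of the rows $L_j$, $j\in J$. Given $\mathcal F$, the remaining components are independent and uniform on spheres in $W_I^\circ$. W.o.p. their radii are of order $\sqrt n$.

A vector $s\in\mathcal A$ vanishes on $I$ exactly when $P_{W_I}y=\beta\bar y_I$. So the subspace $\mathcal V=\{s_J:s\in\mathcal A,\ s_I=0\}$ is $\mathcal F$-measurable. Define
$$\mathcal G=\mathcal V^\perp\subseteq\mathbb R^J,\qquad Gs=\sqrt n\,P_{\mathcal G}(s_J-L_JL_I^+s_I),\qquad g_j=G\mathbf e_j,$$
for $s\in\mathbb R^{\mathcal N}$. Then $\ker G=\mathcal A_{\mathcal N}$ and $\dim\mathcal G=|\mathcal N|-n-1$. The columns $g_j$ with $j\in J$ are $\mathcal F$-measurable. Since $\|L_JL_I^+\|\le C$,
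$$\sqrt n\operatorname{dist}(s,\mathcal A_{\mathcal N})\le|Gs|\le C\sqrt n\operatorname{dist}(s,\mathcal A_{\mathcal N}).\tag6$$

**Lemma 11 (Regression).** *Let $X,Y\subseteq I$ be disjoint, of total size at most $p$, and chosen independently of $L$. There are linear maps $z,\bar z,\eta$ on $\mathbb R^X$, with $\eta(b)\in\mathbb R^Y$, such that*
$$\sqrt n\,L_JL_I^+(b+\eta(b))=z(b)+\bar z(b),$$
*and the following hold outside a negligible event.*

*(a) Given $\mathcal F$ and $(g_k)_{k\in Y}$, the vector $z(b)$ is $C|b|$-dominated.*

*(b) For all $b$, $|\bar z(b)|\le C|b|\sqrt{|X|+H^2}$.*

*(c) For each fixed $b$, $\|\eta(b)\|_\infty\le CH|b|/\sqrt n$.*

*Proof.* Let $T=I\setminus Y$, $y=L_T^+b$ and $\eta(b)=L_Yy$. Then $y=L_I^+(b+\eta(b))$ and $|y|\le C|b|/\sqrt n$. Part (c) holds because $L_Y$ is independent of $y$.

Let $z(b)=\sqrt nL_JP_{W_T^\circ}y$, and let $\bar z(b)$ come from the component of $y$ along $\bar y_T$. For $k\in Y$, the vector $L_I^+\mathbf e_k$ is orthogonal to $W_T$. So $\mathcal F$ and the $g_k$ are determined without looking at the directions of the components $P_{W_T^\circ}L_j$, $j\in J$. These directions are independent and uniform, which gives (a).

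For (b), write $\bar y_T=\bar y_{T\setminus X}+L_T^+(\mathbf 1_X-L_X\bar y_{T\setminus X})$. The first term is orthogonal to $y$. By independence, $|L_X\bar y_{T\setminus X}|\le C\sqrt{|X|+H^2}$. Hence $|\langle y,\bar y_T\rangle|\le C|b|\sqrt{|X|+H^2}/n$, and $\|L_J\|\le C\sqrt n$ finishes the proof. ∎

Projecting to $\mathcal G$ gives
$$\sum_{i\in X}b_ig_i=-\sum_{k\in Y}\eta_k(b)g_k-P_{\mathcal G}z(b)-P_{\mathcal G}\bar z(b).\tag7$$

**Lemma 12 (Gaussian part).** *After enlarging the probability space and altering the columns on a negligible event, we can write $g_i=c_0\gamma_i+\zeta_i$ for $i\in I_0$. Here $c_0>0$ is an absolute constant. Given $\mathcal F$ and all the $\zeta_i$, the $\gamma_i$ are independent standard Gaussians in $\mathcal G$.*

*Proof.* Let $u_i=P_{W_I^\circ}L_I^+\mathbf e_i$. Given $\mathcal F$, the random part of $g_i$ is $-\sqrt nP_{\mathcal G}L_Ju_i$. For $b\in\mathbb R^{I_0}$ we have $\sum b_iu_i=L_I^+(b-t\mathbf 1)$ for some $t$. Since $p\le|I|/2$, its norm is at least $c|b|/\sqrt n$. So the Gram matrix of the $u_i$ is at least $c/n$ times the identity.

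Consider $p$ coordinates of a uniform point of $\sqrt k\,\mathbb S^{k-1}$, where $k=|I|-1$ (compare [8]). At squared norm $t$, the logarithm of their density relative to the standard Gaussian is
$$\tfrac{k-p-2}2\log(1-t/k)+t/2+\text{const}.$$
This has a nonnegative maximum at $t=p+2$, and its second derivative there is $O(1/k)$. So the density ratio is at least $199/200$ for $|t-p-2|\le c\sqrt k$. The complement of this range has Gaussian measure at most $\exp(-cH^{20})$.

Up to a negligible error, we may therefore mark each row of $J$ independently with probability $1/200$, and take the unmarked rows to be exactly Gaussian on $\operatorname{span}(u_i)$. The array $(\sqrt n\langle L_j,u_i\rangle)$, over unmarked $j$ and $i\in I_0$, is then a constant multiple of a standard Gaussian array plus an independent remainder.

It remains to see that projecting to $\mathcal G$ keeps the covariance bounded below. Every $z\in\mathcal G$ is orthogonal to $L_JW_I^\perp\subseteq\mathcal V$. W.o.p. at most $n/10$ rows are marked, and their restrictions to $W_I^\perp$ have least singular value at least $c\sqrt n$. Hence $|z_{\rm marked}|\le C|z_{\rm unmarked}|$, as required. ∎

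### 3.3 Nearby objectives have nearby maximizers

**Lemma 13.** *W.o.p. the following hold.*

*(a) All rows of $I$ are tight at $v'$, and at most $p$ rows of $B$ are slack at $v'$. The vector $s(v')_{\mathcal N}$ agrees with an $\mathcal F$-measurable vector.*

*(b) $|s(v')_{\mathcal N}-s^0_{\mathcal N}|\le (D^*)^2/\sqrt n$.*

*(c) Every far row has $s_j(v')>s_j^0/2$.*

*Proof.* Up to an affine change, the objective $w+t(w'-w)$ equals $-\sum_B\lambda_is_i(x)+t\langle f,y\rangle$. Here $f$ has a uniform independent direction and $|f|\le C\delta n^2$. W.o.p. the number of $\lambda_i\le t$ lies in $[t/2,2t]$ for $H^2\le t\le n$, and $\lambda_i\ge n/2$ on $I$.

We optimize this objective for $t\in[0,1]$, using only the rows of $\mathcal N$ and forcing the rows of $I$ to be tight. Put $\tau=n\delta^{1/4}$ and $q=\lfloor n\delta^{1/7}\rfloor\le p$.

*The multipliers move little.* Suppose a vertex with $|y|\le n$ is optimal for some $t$, with multipliers $\lambda+\mu$. (We set $\lambda=0$ outside $B$.) Comparing coefficients of $y$ gives $L^{\mathsf T}\mu=tf$. Comparing objective values with those at $v$ gives $\sum\mu_js_j^0\le C\delta n^3$. Also $\mu_j\ge-\lambda_j$ for $j\notin I$. We claim that $|\mu|\le2\tau\sqrt n$.

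Otherwise, a multiple at most $1$ of $(\mu_j/\chi_j)$ is a vector $\tilde\mu$ with $|\tilde L^{\mathsf T}\tilde\mu|\le|f|$ in the set
$$\mathcal T=\Big\{|\tilde\mu|=\tau\sqrt n,\quad\tilde\mu_j\ge-2\lambda_j\ (j\notin I),\quad\textstyle\sum\tilde\mu_js_j^0\le C\delta n^3\Big\}.$$
Let $B_1=\{i\in B:\lambda_i\le\tau/100\}$ and $k=|B_1|\ge\tau/200$. Let $J_1=\{j:0<s_j^0<\tau/10^4\}$, so $|J_1|\le k/5$. On $\mathcal T$,
$$\langle\gamma,\tilde\mu\rangle\le\tau\sqrt n\,\big|(\gamma_{B\setminus B_1},\gamma_{B_1}^+,\gamma_{J_1})\big|+\frac\tau{50}\sum_{i\in B_1}\gamma_i^-+\|\gamma\|_\infty\frac{C\delta n^3}\tau .$$
The expectation of the right side is at most $\tau\sqrt n\sqrt{n-0.3k}+\tau k/50+o(\tau^2)$. By (3) with $t=H$, w.o.p. $|\tilde L^{\mathsf T}\tilde\mu|\ge0.1\tau k\ge c\tau^2$ throughout $\mathcal T$. This exceeds $|f|$, which proves the claim.

*Few rows of $B$ become slack.* A slack row $i\in B$ has $\mu_i=-\lambda_i$. If there are $k'\ge CH^2$ of them, then $ck'^3\le|\mu|^2$. So $k'\le Cn\delta^{1/6}\le q/2$.

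Now follow the optimal vertex from $t=0$. Suppose the current vertex has at most $q/2$ slack rows in $B$. By Lemma 8(a), the next edge is bounded and has $|y|\le qH^2\le n$. So the claim applies at its other end. By induction we reach an optimal vertex $\tilde v$ for $t=1$, with $|y|\le qH^2$ and $|\beta|\le CqH^2$. Its slack vector on $\mathcal N$ and its $\mu_J$ are $\mathcal F$-measurable.

*The rows of $I$ need not be forced.* For $i\in I$ and $u=L_I^+\mathbf e_i$, we have $\mu_i=\langle f,u\rangle-\langle L_Ju,\mu_J\rangle$. Lemma 11 with $X=\{i\}$ and $Y=\emptyset$ gives $|\mu_i|\le CH(\delta n+\tau)<\lambda_i$. So all multipliers are nonnegative.

By Lemma 8(b), the far rows satisfy (c) at $\tilde v$. Hence $\tilde v=v'$. Finally, (b) follows from $C\sqrt n\,qH^2\le(D^*)^2/\sqrt n$. ∎

Apply Lemmas 7, 10 and 13(c) with $v$ and $v'$ exchanged. In the true model, w.o.p. $v'$ is typical and $s_j(v')<2n$ for all $j\in\mathcal N$. It therefore suffices to show that, in the reference model, it is negligible for these two properties to hold while the desired path does not exist. We assume them from now on.

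For $x\in\{v,v'\}$, let $O_x(D)=\{j\in\mathcal N:s_j(x)\ge D\}$, and let $O^*=O_v(D^*)\cap O_{v'}(D^*)$. Define the *deletion sequence* of $x$ as follows. Start from the support of $s(x)_{\mathcal N}$. Delete rows one at a time, in order of increasing slack, until $O_x(D^*)$ remains. Then delete the rows outside $O^*$ in a fixed order.

Put $N_\ell=\Lambda^\ell\lceil H^3\rceil$. A *root* is a pair $(x,O)$, where $O$ is in the deletion sequence of $x$ and $\operatorname{def}(O)\ge4N_{300}$.

**Lemma 14.** *Each root $(x,O)$ has a scale $D\asymp\operatorname{def}(O)$, with $D\le D^*$, such that the weights $\omega_j=s_j(x)/D$ satisfy the following.*

*(a) $\omega_j\ge1$ on $O$, and at most $7Dt$ rows of $O$ have $\omega_j\le t$.*

*(b) Some $\nu\in\mathbb R^O$ satisfies $\nu\ge2\omega$ and $|G\nu|\le CD$.*

*(c) Let $O'\supseteq O$ be in the same deletion sequence, with $\operatorname{def}(O')\ge\operatorname{def}(O)/2$. Then the columns $g_j$ satisfy $d_j(O')\ge c\sqrt D\min(1,\sqrt D/\omega_j)$ for all $j\in O'$.*

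*Proof.* Write $s=s(x)$. Choose an integer $D$ with $O\subseteq O_x(D)$ and $Z:=O_x(2D)\setminus O$ empty in the first phase of the deletions, and take $D=D^*$ in the second phase. A row of $Z$ has slack at least $2D^*$ at $x$ and less than $D^*$ at the other vertex. By Lemma 13(b), $|s_Z|\le2D^2/\sqrt n$, and hence $|Z|\le D$.

Now (5) gives $D\asymp\operatorname{def}(O)$ and (a). Part (c) follows from (T1), applied at scale $cD$, and (6).

For (b), let $\varphi$ be the restriction of $s/(2D)$ to $\{j\notin O:s_j<2D\}$. Take $\psi$ from (T2), restrict it to $\mathcal N$, and put $\nu=8(s/(2D)+\psi)_O$. Then $\nu\ge2\omega$. Since $Gs=0$,
$$G\nu/8=-G(\varphi-\psi)-G\big((s/(2D)+\psi)_Z\big).$$
By (6), both terms have norm at most $CD$. ∎

The conclusions of Lemma 14 are $\mathcal F$-measurable, and we choose $D$ and $\nu$ measurably.

### 3.4 A hierarchy of supports

Let $\ell_{\max}$ satisfy $4N_{\ell_{\max}}\le\operatorname{def}(O^*)<4N_{\ell_{\max}+1}$. For each $\ell=\ell_{\max},\dots,0$ we build a sequence of *nodes* of level $\ell$. Consecutive nodes are *adjacent*, and nodes of level $0$ are *leaves*.

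A node $u$ has a set $S_u$, consisting of rows of $J$ and of symbols called *controls*. We also fix one list of further symbols, called *fillers*. All symbols will later be replaced by distinct rows of the pool.

A root with $4N_\ell\le\operatorname{def}(O)\le4N_{\ell+1}$ may be used as a node of level $\ell$, with $S_u=\bar S_u=O$. For any other node of level $\ell$, the set $\bar S_u$ consists of $S_u$ and the initial segment of the fillers that makes $\operatorname{def}(\bar S_u)=4N_\ell$.

We maintain the following invariant. For adjacent $u,u'$ of level $\ell$, the set $S_{u'}\setminus S_u$ has at most $2N_\ell$ elements, and at most $\lceil N_\ell/Q\rceil$ of them are rows.

**Top level.** Take roots of $v$ from deficiency $4N_{\ell_{\max}}$ to $O^*$. Continue with roots of $v'$ from $O^*$ back to deficiency $4N_{\ell_{\max}}$. Use steps as large as the invariant allows.

**Refinement.** Every node $u$ of level $\ell\ge1$ gets a *plain* child, whose set is $S_u$ together with $N_{\ell-1}$ new controls.

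For each neighbor $u'$ of $u$, split $S_{u'}\setminus S_u$ into $2\Lambda$ batches. Each batch has at most $N_{\ell-1}$ elements and at most $\lceil N_{\ell-1}/Q\rceil$ rows; to achieve this, list the rows first and deal cyclically. For $k=1,\dots,2\Lambda$, give $u$ a child whose set consists of $S_u$, the first $k$ batches and $N_{\ell-1}$ new controls.

Between the plain children of $u$ and $u'$, place these children of $u$ in increasing order, followed by the corresponding children of $u'$ in decreasing order. The two middle children both have the set $S_u\cup S_{u'}$, plus their own controls. The invariant is preserved.

**Extension.** Suppose $\ell-1\ge300$. Each end of the refined sequence is the plain child of a root of deficiency $4N_\ell$. Extend that end by the same root, now as a node of level $\ell-1$. Continue with roots of the same vertex down to deficiency $4N_{\ell-1}$, again in steps as large as the invariant allows.

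We write $E_u$ for the controls created for $u$. We write $u_k$ for the ancestor of $u$ of level $k$, counting $u$ as its own ancestor. The last ancestor of $u$ is a root, of level at least $300$.

An element of $\bar S_u$ is *new* in $u$ if it is not in $\bar S_a$ for the parent $a$ of $u$. All elements of a root are new in it. A row of $J$ that is new in a non-root node is a *cargo row*.

For a leaf $u$, let $F_u$ be the next $\lceil H^{10}\rceil$ fillers after those in $\bar S_u$, and put $T_u=\bar S_u\cup F_u$.

**Lemma 15.** *Let $u,u'$ be equal or adjacent nodes of level $\ell$.*

*(a) If $u'$ has a parent $a'$, then $\bar S_{a'}\subseteq\bar S_u$. If $u$ also has a parent, it is equal or adjacent to $a'$.*

*(b) Every control in $S_u\cup S_{u'}$ lies in $E_a$ for some $a$ that is equal or adjacent to an ancestor of $u$.*

*(c) Let $(x,O)$ be the root of $u$. The rows in $S_u\cup S_{u'}$ include $O$ and lie in a set $O'$ as in Lemma 14(c).*

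*(d) At most $3N_\ell$ cargo rows are new in ancestors of $u$ of level below $\ell+i_0$.*

*(e) If $C_0$ is large enough, at most $p/R$ symbols are used in total.*

*Proof.* (a) The set of a child exceeds that of its parent by at most $2N_{\ell+1}+N_\ell$ elements, while the deficiency drops by at least $4N_{\ell+1}-4N_\ell$. So the child has at least as many fillers as its parent. For a middle child, this count applies to both of the adjacent parents. If $u$ is a root, then $a'$ is the same root one level higher.

(b) Use induction from the top. A child inherits controls only from its parent and the parent's neighbors. Two adjacent children of different parents differ only in their own controls.

(c) All these rows come from the root of $u$ and its two neighbors, whose sets of rows are nested.

(d) The number is at most $\sum_{k=\ell}^{\ell+i_0-1}\lceil N_{k+1}/Q\rceil\le2N_\ell+i_0\le 3N_\ell$.

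(e) Each level contains at most $C\Lambda Q$ roots, and refinement multiplies the number of nodes by at most $4\Lambda+1$. So level $\ell$ has at most $C\Lambda Q(5\Lambda)^{\ell_{\max}-\ell}$ nodes. The total number of symbols is therefore at most $C\Lambda Q5^{\ell_{\max}}D^*$. Since $\ell_{\max}\le H/\log\Lambda$, both $Q$ and $5^{\ell_{\max}}$ are $n^{O(1/\sqrt{\log H})}$, with an implied constant that does not depend on $C_0$. ∎

By (a) and (b), if a control $e\in E_a$ lies in $\bar S_u$, then $\bar S_u$ contains the whole set $\bar S$ of the parent of $a$.

**Weights.** A root has the weights of Lemma 14. For a child $u$ of $a$, put
$$\omega_j^u=\begin{cases}\Gamma\omega_j^a&j\in\bar S_a,\\1&j\text{ a new symbol},\\1/n&j\text{ a new cargo row}.\end{cases}$$

Let $u$ be a leaf. An element of $\bar S_u$ is *heavy* for $u$ if it is new in an ancestor of level $k\ge300$, and it is not a cargo row with $k<i_0$. By Lemma 15(d), the heavy elements form a set of deficiency at most $H^4$.

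### 3.5 Choosing the constraints to release

Give the symbols disjoint, uniformly random lists of $R$ pool rows. We choose one row from each list and identify the symbol with that row. For every element $j$ we also define a nonnegative vector $\hat{\mathbf e}_j\in\mathbb R^{\mathcal N}$, and put $\xi_j=G\hat{\mathbf e}_j$.

A filler is a uniformly random row of its list. For fillers and for rows of $J$, put $\hat{\mathbf e}_j=\mathbf e_j$. For a root $u$, let $\nu_u=\alpha^u$ be the vector of Lemma 14(b). We treat the remaining nodes from the top level down.

Let $u$ have parent $a$, and let $e\in E_u$. Put $\vartheta=-G\nu_a/|G\nu_a|$. Choose the row $i$ in the list of $e$ that maximizes $X=\langle\gamma_i,\vartheta\rangle$. Let $\mathsf F$ be the standard normal distribution function, and put $X'=\mathsf F^{-1}(\mathsf F(X)^R)\le X$. Define
$$\kappa_e=\frac{c_0(X-X')}{|G\nu_a|},\qquad\hat{\mathbf e}_e=\mathbf e_i+\kappa_e\nu_a,\qquad\xi_e=c_0\big(\gamma_i-(X-X')\vartheta\big)+\zeta_i.\tag8$$
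(If $G\nu_a=0$, choose $i$ at random and put $\kappa_e=\Gamma^2$.) We write $a(e)=a$.

Next, let $\alpha^u\in\mathbb R^{\bar S_u}$ minimize $|\sum\alpha_j\xi_j|$ subject to
$$\alpha_j=2\omega_j^u\ \text{ for new }j,\qquad|\alpha_j|\le\omega_j^u\ \text{ otherwise}.$$
Put $\nu_u=\sum\alpha_j^u\hat{\mathbf e}_j$ and $h_u=\sum\omega_j^u\hat{\mathbf e}_j$. By the remark after Lemma 15, both vectors are supported on $\bar S_u$. Their nonnegativity is part of Lemma 16(c) below.

Condition on $\mathcal F$, all the $\zeta_i$ and all earlier choices. Then the chosen index $i$ is uniform in its list. The variable $X'$ is standard normal, and the component of $\gamma_i$ orthogonal to $\vartheta$ is standard Gaussian. These three are independent. So $\gamma_i-(X-X')\vartheta$ is a fresh standard Gaussian. We conclude:

> **Coupling.** Jointly with $\mathcal F$ and the chosen indices, the vectors $\xi_j$ of the symbols have the same law as the original columns $g_i$ at distinct, uniformly random pool indices chosen independently of everything else.

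From now on, $d_j(S)$ and $\xi_j^*$ refer to the vectors $\xi_j$. A set $S$ is *tested for* $u$ if $S=\bar S_u$, or if $u$ is a leaf and $S=\bar S_u\cup\bar S_{u'}$ for an adjacent leaf $u'$. Such a set has deficiency at least $2N_\ell$, where $\ell$ is the level of $u$.

**Lemma 16.** *W.o.p. the following hold for every node $u$, of level $\ell$, and every set $S$ tested for $u$. Let the root $(x,O)$ of $u$ have level $\ell^*$ and scale $D$.*

*(a) For every symbol $j\in S$, $d_j(S)\ge c\sqrt{N_\ell}$. For every row $j\in S\cap J$,*
$$d_j(S)\ge c\Lambda^{\ell-\ell^*-1}\sqrt D\min\big(1,D^{3/2}/s_j(x)\big)\ge cn^{-2}.$$

*(b) $|G\nu_u|\le\Lambda^3N_\ell$.*

*(c) $\nu_u\ge h_u\ge0$. If $u$ has a parent $a$, then $\sum_{e\in E_u}\kappa_e\ge2\Gamma^2$ and $\nu_u\ge\Gamma^2\nu_a$.*

*(d) Suppose $u$ is a leaf. For $j\in S$ and every filler $f\notin S$ that is in use, $|\langle\xi_j^*,\xi_f\rangle|\le CH(1+1/d_j(S))$.*

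*(e) Suppose $u$ is a leaf, and let $\pi$ project orthogonally away from its heavy columns. Then $\operatorname{conv}(\pi\xi_f:f\in F_u)$ contains the unit ball of the range of $\pi$.*

*Proof.* All parts except (c) concern only $\mathcal F$, the indices and the $\xi_j$. By the coupling, we may prove them with $\xi_j=g_j$ at random indices. The sets to which we apply Lemma 11 are then uniformly random given their sizes. The sizes depend on $\mathcal F$, so we take a union bound over all sizes.

(a) The bound for symbols follows from Lemma 12, by conditioning on all the other columns.

For a row $j$, let $O''=S\cap J$ and $d=\operatorname{def}(O'')\le4N_{\ell^*+1}$. Let $\Xi$ be the matrix whose columns are the symbols in $S$. Let $\xi^*$ be the dual vector of $j$ within $O''$, and let $\pi'$ project away from the columns of $O''$.

By (7) with $Y=\emptyset$ and a net argument, $|\Xi^{\mathsf T}\xi^*|\le C\sqrt d\,|\xi^*|$. By Lemmas 12 and 4, $\sigma_{\min}(\pi'\Xi)\ge cN_\ell/\sqrt d$. The vector
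$$\xi^*-((\pi'\Xi)^+)^{\mathsf T}\,\Xi^{\mathsf T}\xi^*$$
has inner product $1$ with $\xi_j$ and $0$ with the other columns of $S$. Its norm is at most $C|\xi^*|d/N_\ell$. Now apply Lemmas 15(c) and 14(c).

(b) For roots this is Lemma 14(b). Let $u$ have parent $a$, of level $k=\ell+1$. Apply (7), with $X$ the new symbols of $u$, $Y$ the symbols of $\bar S_a$ and $b=2\cdot\mathbf 1_X$. Here $|X|\le4N_{k+1}$. So $\sum_X2\xi_j$ is the sum of three terms:

- a combination of the columns in $Y$ with coefficients at most $1$;
- a vector of norm at most $CN_{k+1}$;
- a vector that is $\varsigma$-dominated given the columns of $\bar S_a$, where $\varsigma=C\sqrt{N_{k+1}}$.

The new cargo rows contribute a vector of norm $O(1)$.

Apply Lemma 3 to the third term, with the set $\bar S_a$ and the weights $\Gamma\omega^a/2$. Consider an element $j$ that is new in the ancestor $i$ levels above $a$. By (a):

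- If $j$ is a symbol, then $t_j\ge\Gamma^{(i+1)/2}$. There are at most $4N_{k+i+2}$ such symbols.
- If $j$ is a row of the root, with root weight $\omega_j$, then $t_j\ge\Gamma^{(i+1)/2}\min(\omega_j,\sqrt D)$. These rows are counted by Lemma 14(a), and $D\le CN_{k+i+1}$.
- If $j$ is a cargo row and $i\ge i_0$, then $t_j\ge n$. At most $3N_k$ cargo rows have $i<i_0$.

Thus $\sum e^{-t_j^2/2}\le4N_k$, and we may take $N=4N_{k+1}$. We get $|G\nu_u|\le CN_{k+1}\le\Lambda^3N_\ell$.

(c) For each control, $X-X'\ge\sqrt{\log R}\ge H^{1/4}$ with conditional probability at least $1/2$. So w.o.p. this holds for at least a quarter of $E_u$. By (b),
$$\sum_{e\in E_u}\kappa_e\ge cH^{1/4}/\Lambda^4\ge2\Gamma^2 .$$
Assume inductively that $\nu_a\ge h_a\ge0$, and that the same holds at all higher levels. Then every $\hat{\mathbf e}_j$ with $j\in\bar S_u$ is nonnegative. Let $h_{\rm new}$ be the part of $h_u$ that comes from new elements. Then $h_u=h_{\rm new}+\Gamma h_a$, and by (8),
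$$h_{\rm new}\ge2\Gamma^2\nu_a\ge\Gamma^2\nu_a+2\Gamma h_a .$$
Hence $\nu_u\ge2h_{\rm new}-\Gamma h_a\ge h_u+\Gamma^2\nu_a$.

(d) Apply (7), with $X=\{f\}$ and $Y$ the symbols of $S$.

(e) Apply (7), with $X=F_u$ and $Y$ the heavy symbols. With a net argument, it shows that the matrix $(\pi\xi_f)_{f\in F_u}$ has norm at most $C\sqrt{|F_u|}$. So does $(\pi\gamma_f)_f$, and hence so does $(\pi\zeta_f)_f$.

Condition on everything except these $\gamma_f$. For a fixed unit vector $z$ in the range of $\pi$, at least half of the $f$ have $|\langle z,\zeta_f\rangle|\le C$. So some $f$ has $\langle z,\xi_f\rangle\ge2$, except with probability $e^{-c|F_u|}$. The range of $\pi$ has dimension at most $H^4$, so we can take a union bound over an $H^{-6}$-net. The support function of the convex hull is then at least $1$ in every direction. ∎

We record a consequence of (a). Let $u$ be a leaf, let $S$ be tested for $u$, and let $j$ be heavy for $u$ and new in $u_k$. Then
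$$\omega_j^{u_k}\ge\Gamma^{-k/4}\big(1+1/d_j(S)\big).\tag9$$
For a symbol, this holds because $d_j(S)\ge1$. For a row of the root, $\omega_j\ge1$ and $\omega_jd_j(S)\ge c\Lambda^{-k-1}$. For a cargo row, $\Gamma^{k/4}\ge n^4$.

### 3.6 From faces to edges

We now assume the conclusions of Lemma 16. For a node $a$, define the linear functional
$$\Phi_a(s)=\sum_{e:\,a(e)=a}\kappa_es_e .$$
For a set $T$ of rows, let $\mathcal K(T)$ be the cone of nonnegative $s\in\ker G$ supported on $T$.

Let $u,u'$ be adjacent leaves and $T=T_u\cup T_{u'}$. The set $T$ contains at most $2p$ rows of $B$. By Lemma 8(a), $\mathcal K(T)$ is the cone over a bounded face of the polyhedron defined by $\mathcal N$, and $|y|\le2pH^2$ on this face. Its dimension is at most $H^{11}$, because the columns of $\bar S_u\cup\bar S_{u'}$ are independent. The construction did not use the directions of the far rows, so by Lemma 8(b) they are slack on this face. Hence w.o.p. all these faces are faces of $P(A)$. The caps of their vertices lie in $C(\theta,2r_0)$.

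**Lemma 17.** *For every leaf $u$, the cone $\mathcal K(T_u)$ has an extreme ray $s$ with*
$$\Phi_{u_{300}}(s)\ge\Gamma^{600}H^{-4}\|s_{F_u}\|_1 .$$

*Proof.* By Lemma 16(b) and (e), there is $b\ge0$ on $F_u$ with $\|b\|_1\le|G\nu_u|\le H^4$ such that $G\nu_u+\sum b_f\xi_f$ lies in the span of the heavy columns. Write this vector as $-\sum\psi_j\xi_j$. By Lemma 16(d) and (9),
$$|\psi_j|\le H^6\big(1+1/d_j(\bar S_u)\big)\le\omega_j^u/2 .$$
So $s=\nu_u+b+\sum\psi_j\hat{\mathbf e}_j$ lies in $\ker G$ and satisfies $s\ge\nu_u-h_u/2\ge\nu_u/2$.

By Lemma 16(c), $\nu_u\ge\Gamma^{598}\nu_{u_{299}}$, and $\nu_{u_{299}}$ is at least $1$ on $E_{u_{299}}$. So $\Phi_{u_{300}}(s)\ge\Gamma^{600}$. Thus $s$ satisfies the required inequality. The inequality is linear on the cone, so some extreme ray satisfies it too. ∎

Let $x_u$ be the vertex of $P(A)$ given by this ray.

**Lemma 18.** *Let $u,u'$ be adjacent leaves. Put $S=\bar S_u\cup\bar S_{u'}$, $T=T_u\cup T_{u'}$ and $F=T\setminus S$. Suppose that $0\ne s\in\mathcal K(T)$ satisfies*
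$$\Phi_{u_{300}}(s)+\Phi_{u'_{300}}(s)\ge\Gamma^{600}H^{-4}\|s_F\|_1.\tag{10}$$
*Then $s_j>0$ for every $j$ that is heavy for both leaves.*

*Proof.* Write $d_j=d_j(S)$ and $\Phi_a=\Phi_a(s)\ge0$. Let $\mathcal R$ be the set of nodes $a(e)$, where $e$ ranges over the controls in $S$. We first collect three facts from Lemma 15(a) and (b).

1. Every $a\in\mathcal R$ has $\bar S_a\subseteq S$. So $\mathcal R$ is closed under taking parents.
2. The set $\mathcal R$ has at most six nodes on each level.
3. If $j$ is new in $u_k$ and $j\in\bar S_a$ with $a\in\mathcal R$, then $a$ has level at most $k+2$.

To see the third fact, let $a$ have level $i\ge2$. Then $\bar S_a$ is contained in $\bar S_{u_{i-1}}$ or in $\bar S_{u'_{i-1}}$, and hence in $\bar S_{u_{i-2}}$. So $i-2\le k$.

By (8), $\mathbf e_e=\hat{\mathbf e}_e-\kappa_e\sum_j\alpha_j^{a(e)}\hat{\mathbf e}_j$ for every control $e$. Therefore $s=\sum_{j\in T}\alpha_j\hat{\mathbf e}_j$, where the $\alpha_j$ are defined by
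$$s_j=\alpha_j+\sum_{a\in\mathcal R}\Phi_a\alpha_j^a.\tag{11}$$
In particular $\alpha_F=s_F$. Since $\sum\alpha_j\xi_j=0$ and the columns of $S$ are independent, the number $\varepsilon=H^2\|s_F\|_1$ is positive. By Lemma 16(d), for $j\in S$,
$$|\alpha_j|\le\varepsilon(1+1/d_j)/2 .$$
For symbols this is at most $\varepsilon$.

Call a node $a\in\mathcal R$ of level $k$ *large* if $\Phi_a\ge\varepsilon(100\Gamma)^k$, and *small* otherwise.

*Claim: if a large node $a$ has a parent $a'$, then $\Phi_{a'}\ge\Gamma^2\Phi_a$. In particular $a'$ is large.*

We use induction on the level $k$ of $a$. Let $j$ be an element that lies only in nodes of $\mathcal R$ of level at most $k$. Suppose $j$ lies in a large node $b$ but is not new there. Then $j$ is new in an ancestor $b'$ of $b$, say $i\ge1$ levels higher. By induction $b'$ is large, and
$$\Phi_b|\alpha_j^b|\le\Phi_b\omega_j^b\le\Gamma^{-i}\Phi_{b'}\omega_j^{b'} .$$
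Since $\alpha_j^{b'}\ge2\omega_j^{b'}$ and $6\sum_{i\ge1}\Gamma^{-i}\le1/2$, we obtain
$$\sum_{b\text{ large}}\Phi_b\alpha_j^b\ \ge\ \frac32\sum_{b\text{ large},\ j\text{ new in }b}\Phi_b\omega_j^b.\tag{12}$$

Apply this to $j=e\in E_a$, which lies only in nodes of level at most $k$. Small nodes in which $e$ is new contribute nonnegative terms to (11). The other small nodes contribute at least
$$-6\sum_{i\ge1}\varepsilon(100\Gamma)^{k-i}\Gamma^i\ge-\Phi_a/10 .$$
Also $|\alpha_e|\le\varepsilon\le\Phi_a/10$. So $s_e\ge\Phi_a$ for all $e\in E_a$. Lemma 16(c) now gives $\Phi_{a'}\ge2\Gamma^2\Phi_a$, which proves the claim. Consequently (12) holds for every $j$.

By (10) and symmetry, we may assume $\Phi_{u_{300}}\ge\Gamma^{600}H^{-7}\varepsilon$. Then $u_{300}$ is large, and $\Phi_{u_k}\ge\Gamma^{2k}H^{-7}\varepsilon$ for all ancestors of level $k\ge300$.

Let $j$ be heavy for $u$ and new in $u_k$. By (12) and (9), the large nodes contribute to (11) at least
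$$\varepsilon(1+1/d_j)\,\Gamma^{7k/4}H^{-7}.$$
For a small node $a$ of level $i$, we have $|\alpha_j^a|=|\langle\xi_j^*,G\nu_a\rangle|\le\Lambda^3N_i/d_j$. By the third fact, only levels $i\le k+2$ matter. So $\alpha_j$ and the small nodes together contribute, in absolute value, at most
$$\varepsilon(1+1/d_j)\,(100\Gamma\Lambda)^{k+2}H^4 .$$
The ratio of the two bounds is at least $\Gamma^{k/2}H^{-12}\ge H^3$. Hence $s_j>0$. ∎

*Proof of Proposition 6.* Let $u,u'$ be adjacent leaves. By Lemma 17, both $x_u$ and $x_{u'}$ lie in the face given by $\mathcal K(T_u\cup T_{u'})$, and both satisfy (10). On this face, (10) defines a half-space. By Lemma 18, the vertices in this half-space are incident to at most $H^{11}$ facets of the face. Lemma 2 joins $x_u$ to $x_{u'}$ in $\exp(O((\log H)^2))$ steps.

The first leaf $u$ descends through plain children from the root of $v$ of deficiency $4N_{300}$. So $T_u$ consists of rows that are slack at $v$ and at most $H^{11}$ pool rows. Thus $x_u$ lies in a face through $v$ of dimension at most $H^{11}$. By (T3) and Lemma 2, $v$ and $x_u$ are at distance $\exp(O((\log H)^2))$. The same argument joins the last leaf to $v'$.

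There are at most $p/R$ leaves, so the whole path has length at most
$$(p/R+2)\exp(O((\log H)^2))\le n .$$
The caps of all its vertices lie in $C(\theta,5r_0)$. Lemma 7 transfers this to the true model, where w.o.p. $|w-\theta|\le2r_0$. ∎

## 4 Lower Bounding the Diameter of $P(A)$

**Theorem 19 (Diameter Lower Bound).** *For $m\ge C^n$, with probability at least $1-1/(2m)$,*
$$\operatorname{diam}(P(A))\ge c\,n^{3/2}m^{1/(n-1)}/\sqrt{\log n}.$$

Let $C_1,C_2$ be large constants. Define $\varepsilon$ by $m\,\sigma(C(x,\varepsilon))=C_1nH$, and put $\kappa=C_2H/n$. By (1), $\varepsilon\le Cm^{-1/(n-1)}$, so we may assume $\varepsilon\le10^{-3}$.

Call $x\in\mathbb S^{n-1}$ *regular* if, for every $z\in C(x,3\varepsilon)$,

- the cap $C(z,\varepsilon)$ meets $A$, and
- the cap $C(z,(1-\kappa)\varepsilon)$ contains fewer than $n/2$ points of $A$.

Regularity depends only on $A\cap C(x,4\varepsilon)$. We view a path in $P(A)$ as a curve on the sphere, by radial projection.

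**Lemma 20.** *A fixed point $x$ is regular with probability at least $1-n^{-n}$. If $x$ is regular, then any piece of a path that starts in $C(x,\varepsilon)$ and stops on first reaching distance $2\varepsilon$ from $x$ contains at least $cn^{3/2}/\sqrt H$ vertices.*

*Proof.* Take an $\varepsilon/n$-net of $C(x,3\varepsilon)$ with at most $(Cn)^n$ points. By (1), a cap of radius $(1-1/n)\varepsilon$ is empty with probability at most $e^{-C_1nH/e}$. A cap of radius $(1-\kappa+1/n)\varepsilon$ contains at most $C_1nH\,n^{-C_2/3}$ points in expectation. So it contains $n/2$ or more points with probability at most $n^{-C_2n/8}$. A union bound proves the first statement.

Now let $x$ be regular. Take two boundary points of $P(A)$ with directions $z,z'\in C(x,2\varepsilon)$, and put $d=|z-z'|$. A constraint that is tight at a boundary point is a nearest point of $A$ to its direction. So a constraint $a$ that is tight at both points is within $\varepsilon$ of both $z$ and $z'$. The normalized midpoint $\bar z$ of $z$ and $z'$ then satisfies
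$$\langle a,\bar z\rangle\ge\frac{1-\varepsilon^2/2}{\sqrt{1-d^2/4}},\qquad\text{and hence}\qquad|a-\bar z|^2\le\varepsilon^2-d^2/5 .$$
If $d\ge\sqrt{10\kappa}\,\varepsilon$, then $a\in C(\bar z,(1-\kappa)\varepsilon)$. So the two points share fewer than $n/2$ tight constraints.

The ends of a piece of a path with $t$ interior vertices share at least $n-1-t$ tight constraints. So a piece joining our two points has at least $n/2-1$ interior vertices.

Cut the given piece at the first times it reaches the distances $\varepsilon(1+i\sqrt{10\kappa})$ from $x$, for $i=0,1,2,\dots$ This gives $\lfloor1/\sqrt{10\kappa}\rfloor$ such pieces with disjoint interiors. ∎

*Proof of Theorem 19.* Except with probability $1/(4m)$, every cap of radius $1$ meets $A$. Then $P(A)$ lies between the balls of radii $1$ and $2$. So the maximizers of a unit vector and of its negative have directions at distance at least $1$.

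Fix a maximal $\varepsilon$-separated subset of the sphere. By (1) it has at most $2^nm$ points. Put $k=\lfloor1/(20\varepsilon)\rfloor$. Consider sequences $x_0,\dots,x_{k-1}$ in this set whose points are pairwise at distance at least $18\varepsilon$, with consecutive points at distance at most $22\varepsilon$. There are at most $2^nm\,C^{nk}$ such sequences.

Within one sequence, the regularity events are independent. So the probability that some sequence has at least $k/2$ irregular points is at most
$$2^nm\,C^{nk}\,2^k\,n^{-nk/2}\le\frac1{4m}.$$
Here we used $k\ge cm^{1/(n-1)}\ge c(\log m)/n$. Assume that no such sequence exists.

Take any path between the two maximizers, and let $z_0$ be the starting point of its curve. Let $z_{i+1}$ be the last point of the curve within distance $20\varepsilon$ of $z_i$. The points $z_0,\dots,z_{k-1}$ are pairwise at distance at least $20\varepsilon$, and consecutive ones are at distance exactly $20\varepsilon$. Rounding each $z_i$ to a nearest point $x_i$ of the separated set gives a sequence of the kind above. So at least $k/2$ of the $x_i$ are regular.

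For each regular $x_i$, apply Lemma 20 to the piece of the path from $z_i$ until it first reaches distance $2\varepsilon$ from $x_i$. These pieces are disjoint. The path therefore has at least $ckn^{3/2}/\sqrt H$ vertices. ∎

Theorem 1 follows from Theorems 5 and 19.
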